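\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\mM}{\mathscr M}
\newcommand{\cS}{\mathcal S}
\newcommand{\SC}{\mathcal{SC}}
\newcommand{\SK}{\mathcal{SK}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}

\title{A short proof of the conformal mapping theorem\\ for the monodromy matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Korotyaev's theorem that the averaged quasimomentum of a monodromy matrix is a conformal mapping, together with its asymptotics, identities and estimates. We also prove its version for Schr\"odinger operators with periodic matrix potentials. The steps are as follows: 1) Jensen's formula replaces the analysis on the Riemann surface of the Lyapunov function, 2) a reflection argument gives conformality, 3) one algebraic identity gives all the Dirichlet integral identities, 4) a Riccati equation gives the trace formulae, 5) the Poisson formula bounds the potential by the gap lengths, with an explicit constant.
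\end{abstract}

\section{Introduction}

The classical theory of periodic systems is presented in \cite{YS}. For the scalar Hill operator with Lyapunov function $\Delta$, the quasimomentum $k=\arccos\Delta$ maps the upper half-plane conformally onto a comb \cite{MO}. Kargaev and Korotyaev \cite{KK1} related the moments of $\Im k$ to Dirichlet integrals. Such identities lead to two-sided estimates between the potential and the gap lengths \cite{K1}.

For systems the Lyapunov function is multivalued. Chelkak and Korotyaev \cite{CK} showed, for real matrix potentials, that the average of the quasimomenta is still conformal. Korotyaev \cite{K} extended this to complex self-adjoint potentials and to the following class of matrices; see \cite{K2} for a recent application. Throughout, $z=x+iy$.

\medskip\noindent
{\bf Definition M.} {\it Let $M$ be an entire $N\times N$ matrix function with eigenvalues (multipliers) $\tau_1,\dots,\tau_N$.

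\noindent I) $M\in\mM_N$ if $M(z)JM(\bar z)^*=J$ for a fixed unitary $J$ and all $z$, and $|\tau_j(z)|\ne1$ for all $j$ and all $z\notin\R$.

\noindent II) $M\in\mM_N^0$ if, in addition, the Lyapunov functions $\Delta_j=\frac12(\tau_j+\tau_j^{-1})$ satisfy $\Delta_j(z)=\cos z+o(e^{|y|})$ as $|z|\to\infty$.

\noindent III) $M\in\mM_N^{0,r}$, where $r\ge0$ is an integer, if moreover there are real $C_0,\dots,C_{2r}$ with
\begin{equation}\label{III}
\det(M+M^{-1})(z)=\exp\Big(-iN\Big(z-\sum_{s=0}^{2r}\frac{C_s}{z^{s+1}}+\frac{o(1)}{z^{2r+1}}\Big)\Big),\qquad z=iy,\ y\to\infty.
\end{equation}}

Our goal is a simpler proof of the two main results of \cite{K}, Theorems 1.3 and 1.5 there. The original proof continues the quasimomenta on a Riemann surface as in \cite{CK}, and expands the monodromy matrix to third order in the potential. It takes the conformality, the Dirichlet identities and the upper bound for the potential from earlier papers. We prove all of these directly, using only textbook function theory and Floquet theory.

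The $\Delta_j$ are the eigenvalues of the entire matrix $L=\frac12(M+M^{-1})$. They can be labelled so as to be analytic near every point outside a discrete set, the set of \emph{branch points}. Put
$$
\sigma=\{z:\Delta_j(z)\in[-1,1]\text{ for some }j\},\qquad
\sigma_{\max}=\{z:\Delta_j(z)\in[-1,1]\text{ for all }j\}.
$$
Both are subsets of $\R$. The \emph{gaps} are the components of $\R\setminus\sigma$, and $\Omega=\C\setminus\sigma$. Let $\eta(w)=w+\sqrt{w^2-1}$ be the branch on $\C\setminus[-1,1]$ with $|\eta|>1$. The quasimomenta $k_j=i\log\eta(\Delta_j)$ are defined on $\C_+$ cut along the upward vertical rays from the branch points in $\C_+$. The {\bf averaged quasimomentum} and the {\bf Lyapunov exponent} are
$$
k=p+iq=\frac1N\sum_{j=1}^Nk_j,\qquad q=\frac1N\sum_{j=1}^Nq_j,\qquad q_j=\big|\log|\tau_j|\big|.
$$
The last two formulae define $q$ on all of $\C$.

The class $\SC$ consists of the subharmonic functions $u$ on $\C$ that are harmonic off $\R$ and satisfy $u(\bar z)=u(z)$, $\int_\R u_+(t)(1+t^2)^{-1}dt<\infty$ and $\limsup_{z\to\infty}u(z)/|z|<\infty$. Such a function belongs to $\SK_m^+$ if $u\ge0$, $u(iy)/y\to1$ as $y\to\infty$, and $\int_\R(1+t^{2m})u(t)dt<\infty$. For $h:\R\to\R$ let $\K(h)=\{a+ib:b>h(a)\}$. Finally, set
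\begin{gather*}
Q_n=\frac1\pi\int_\R x^nq(x)dx,\qquad I_n^S=\frac1\pi\int_\R x^nq(x)dp(x),\\
I_n^D=\frac1\pi\iint_{\C_+}|\widetilde k_{(n)}'|^2dxdy,\qquad\text{where}\quad
\widetilde k_{(n)}(z)=\frac1\pi\int_\R\frac{t^nq(t)}{t-z}dt .
\end{gather*}

\begin{theorem}\label{T1}
i) Let $M\in\mM_N^0$. Then $k$ extends analytically to $\C_+$ and continuously to $\overline{\C}_+$. It maps $\C_+$ conformally onto $\K(h)$ for some upper semicontinuous $h\ge0$. The function $q$ belongs to $\SC\cap C(\C)$, is positive and harmonic in $\Omega$, and
\begin{equation}\label{qas}
q(z)=|y|+o(1),\qquad|z|\to\infty.
\end{equation}
If $\Delta_j(z)=\cos z+O(e^{|y|}/|z|)$ for all $j$, then the remainder in \eqref{qas} is $O(|z|^{-1/2})$.

\noindent ii) Let $M\in\mM_N^{0,r}$. Then $q\in\SK_r^+$ and $C_s=Q_s$ for $0\le s\le2r$. For suitable branches $k_j$ and every $r_0>0$,
\begin{gather}
k(z)=z-\sum_{s=0}^{2r}\frac{Q_s}{z^{s+1}}+\frac{o(1)}{z^{2r+1}},\qquad y>r_0|x|,\ y\to\infty,\label{kas}\\
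I_s^D+I_{2s}^S=Q_{2s}+\frac s2Q_{s-1}^2+\sum_{n=0}^{s-2}(n+1)Q_nQ_{2s-2-n},\qquad0\le s\le r,\label{dir}\\
q=0\ \text{ on }\sigma_{\max},\qquad0<q\le\sqrt{2Q_0}\ \text{ on }\R\setminus\sigma_{\max}.\label{sup}
\end{gather}
For $s=0$ the right side of \eqref{dir} is $Q_0$.
\end{theorem}

\noindent{\bf The Schr\"odinger operator.} Let $\cS f=-f''+Vf$ act in $L^2(\R)^N$. Here $V=V^*$ is a complex $1$-periodic $N\times N$ matrix with $\|V\|^2=\int_0^1\Tr V^*V\,dt<\infty$. As in \cite{K}, we normalize $\inf\sigma(\cS)=\lambda_0^+=0$. Let $M(z)$ be the $2N\times2N$ matrix that sends $(f,f')(0)$ to $(f,f')(1)$ for solutions of $-f''+Vf=z^2f$. It is entire in $\lambda=z^2$. By Floquet theory \cite[XIII.7]{DS}, $z^2\in\sigma(\cS)$ if and only if $M(z)$ has a multiplier of modulus $1$. A \emph{resonance} is a branch point of the Lyapunov functions in the variable $\lambda$.

\begin{theorem}\label{T2}
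i) $M\in\mM_{2N}^{0,1}$. The spectrum of $\cS$ is $[0,\infty)$ with a locally finite family of bounded gaps $\gamma_n=(\lambda_n^-,\lambda_n^+)$, $1\le n<N_g\le\infty$, removed. Each $\lambda_n^\pm$, including $\lambda_0^+$, is a periodic eigenvalue, an anti-periodic eigenvalue or a resonance.

\noindent ii) All conclusions of Theorem \ref{T1} hold for $k=\frac1{2N}\sum_1^{2N}k_j$ with $r=1$. Moreover, $Q_1=0$, $k(z)=-\overline{k(-\bar z)}$ on $\overline\C_+$, and
\begin{gather}
Q_0=I_0^D+I_0^S=\frac1{2N}\int_0^1\Tr V\,dt,\qquad
Q_2=I_1^D+I_2^S-\frac{Q_0^2}2=\frac{\|V\|^2}{8N},\label{tr}\\
G^2:=\sum_{n\ge1}|\gamma_n|^2\le\frac{2\|V\|^2}N,\label{low}\\
\|V\|\le10\sqrt N\,G\,(1+G^{1/3})\qquad\text{if}\quad\sigma_{\max}=\sigma.\label{up}
\end{gather}
\end{theorem}

\noindent{\bf Remark.} 1) Two slips in the statements of \cite{K} (arXiv version) are corrected here. First, the bound \eqref{up} appears there with an absolute constant and no factor $\sqrt N$. The factor is necessary, as $V=vI_N$ with scalar $v$ shows. Second, $\SK_{2r}^+$ is printed in place of $\SK_r^+$. For $V=vI_N$ this would give $Q_4<\infty$, hence $\sum n^2|\gamma_n|^2<\infty$ by \eqref{semi} below, and this forces $v'\in L^2$ \cite{MO}. We have also made explicit that the $C_s$ are real, as the conclusion $C_s=Q_s$ requires.

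\noindent 2) Several of our tools are borrowed.
\begin{itemize}\itemsep0pt
\item Formula \eqref{jensen} is a periodic form of the Thouless formula; compare \cite{CS}, \cite{KS}.
\item Lemma \ref{mono} uses Alexandrov's reflection method. The passage from $\Re k'>0$ to a comb-like image is classical; see \cite{EY}.
\item The comparisons with a single slit and a single gap, which give \eqref{sup} and \eqref{low}, follow \cite{KK1}, \cite{KK2}, \cite{K}.
\item Lemma \ref{gs} is a ground state representation in the sense of \cite{FLS}.
\item Riccati equations are a standard source of trace formulae \cite{ZF}, \cite{JM}. For matrix potentials, and for spectra of maximal multiplicity, see \cite{CHGL}.
\item Bounding the potential through the slit heights is the strategy of \cite{K1}. The heights were previously estimated by Dirichlet integrals of the inverse map (see also \cite{KK2}). We use the Poisson formula instead.
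\end{itemize}

Section 2 constructs $q$ and $k$. Section 3 proves Theorem \ref{T1}, and Section 4 proves Theorem \ref{T2}.

\section{The Lyapunov functions}

In Sections 2 and 3 we assume $M\in\mM_N^0$.

\begin{lemma}\label{Lq}
The function $q$ has all the properties stated in Theorem \ref{T1} i). Each $q_j$ satisfies \eqref{qas}, and $\{q=0\}=\sigma_{\max}$. Furthermore, $H:=\sup_\R q<\infty$ and
\begin{equation}\label{pois}
q(z)=y+\frac1\pi\int_\R\frac{y\,q(t)\,dt}{(t-x)^2+y^2}\le y+H,\qquad y>0.
\end{equation}
\end{lemma}

\begin{proof}
By definition $q$ is continuous, nonnegative, and zero exactly on $\sigma_{\max}$. By I), the multipliers at $\bar z$ are the numbers $1/\overline{\tau_j(z)}$, so $q(\bar z)=q(z)$. Since $2\Delta_j-2\cos\theta=(\tau_j-e^{i\theta})(\tau_j-e^{-i\theta})/\tau_j$, Jensen's formula gives
\begin{equation}\label{jensen}
q(z)=\frac1{2\pi N}\int_0^{2\pi}\log\big|\det\big(2L(z)-2\cos\theta\big)\big|\,d\theta .
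\end{equation}
The determinant is entire in $z$ and has no zeros in $\Omega$. Hence $q$ is subharmonic in $\C$ and harmonic in $\Omega$.

Next, $|\Delta_j-1|+|\Delta_j+1|=2\cosh q_j$ and $|\cos z-1|+|\cos z+1|=2\cosh y$. Therefore
$$
\Big|\frac{\cosh q_j}{\cosh y}-1\Big|\le\ve(z):=\max_j\frac{|\Delta_j(z)-\cos z|}{\cosh y}\to0,\qquad|z|\to\infty.
$$
As $\cosh(a+b)\ge\cosh a\cosh b$ for $a,b\ge0$, we get $\cosh(q_j-|y|)\le(1-\ve)^{-1}$ for large $|z|$. So $q_j=|y|+O(\sqrt\ve)$, which proves both asymptotic statements and $q\in\SC$. Finally, $q-y$ is bounded and continuous in $\overline\C_+$ and harmonic in $\C_+$, which gives \eqref{pois}.
\end{proof}

\begin{lemma}\label{Lk}
The function $k$ extends analytically to $\C_+$ and continuously to $\overline\C_+$. The branches $k_j$ can be chosen so that $k(iy)=iy+o(1)$ as $y\to\infty$.
\end{lemma}

\begin{proof}
The product $E=\prod_j\eta(\Delta_j)$ is continuous and nonzero in $\C_+$. It is analytic off the branch points, hence everywhere in $\C_+$. Each factor equals $\tau_j$ or $\tau_j^{-1}$. So the cluster set of $E$ at $x\in\R$ lies in the finite set of numbers $\prod_j\tau_j(x)^{\pm1}$. This cluster set is connected, so it is a single nonzero point. Thus $k=\frac iN\log E$ has the required extensions. By II), $E(iy)=e^{Ny}(1+o(1))$, so one branch of the logarithm gives $k(iy)=iy+o(1)$. We reach it by adding a multiple of $2\pi$ to $k_1$.
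\end{proof}

We fix this choice. Any other choice shifts $k$ by a real constant.

\section{The conformal mappings}

Recall that a nonnegative harmonic function $u$ in $\C_+$ has the form
\begin{equation}\label{herg}
u(z)=cy+\frac1\pi\int_\R\frac{y\,d\mu(t)}{(t-x)^2+y^2},\qquad c\ge0,
\end{equation}
where $\mu\ge0$ is the vague limit of $u(x+iy)dx$ as $y\downarrow0$. In particular, $u(x+iy)/y$ is nonincreasing in $y$.

\begin{lemma}\label{mono}
In $\C_+$ we have $p_x=q_y>0$, and $p_x\to1$ as $|x|\to\infty$ with $y$ fixed. The function $p$ is nondecreasing on $\R$, and $p_x(x+iy)dx\to dp(x)$ vaguely as $y\downarrow0$.
\end{lemma}

\begin{proof}
Fix $a>0$. In the half-plane $y>-a$ the function $q(z)-q(z+2ia)$ is subharmonic, because its second term is harmonic. It vanishes on $y=-a$ by symmetry, and its upper limit at infinity is at most $0$ by \eqref{qas}. By the maximum principle it is nonpositive. Hence $q_y\ge0$ in $\C_+$.

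By \eqref{qas} and the gradient estimate for harmonic functions, $q_y\to1$ along horizontal lines. So the harmonic function $q_y$ is strictly positive. The last claim holds because the increasing functions $p(\cdot+iy)$ converge to $p|_\R$ locally uniformly.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1} i)]
Only the mapping property remains. By Lemma \ref{mono}, for $a\in\R$ and $y>0$ the equation $p(x+iy)=a$ has exactly one solution $x(a,y)$, and this solution is smooth in $(a,y)$. Put $b(a,y)=q(x(a,y)+iy)$. By the Cauchy--Riemann equations and \eqref{pois},
$$
\partial_yb=(q_x^2+q_y^2)/q_y>0,\qquad b\ge y.
$$
So $k$ maps the curve $\{p=a\}$ bijectively onto the ray $\{a+ib:b>h(a)\}$, where $h(a)=\inf_{y>0}b(a,y)\ge0$. Thus $k:\C_+\to\K(h)$ is a bijection. As an infimum of continuous functions, $h$ is upper semicontinuous.
\end{proof}

The identities \eqref{dir} will follow from the next lemma. For functions $\vp$ on $\R$ write $\delta\vp(x,t)=(\vp(x)-\vp(t))/(x-t)$.

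\begin{lemma}\label{gs}
Let $\vp\in C_0^\infty(\R)$ be real, or let $\vp=x^s$ with $(1+x^{2s})q\in L^1(\R)$. Then
\begin{equation}\label{gsr}
\frac1{2\pi}\iint_{\R^2}\big(\delta(\vp q)\big)^2dxdt+\int_\R\vp^2q\,dp
=\int_\R\vp^2q\,dx+\frac1{2\pi}\iint_{\R^2}(\delta\vp)^2q(x)q(t)\,dxdt.
\end{equation}
\end{lemma}

\begin{proof}
Let $\vp\in C_0^\infty$. We start from the identity
$$
\big((\vp q)(x)-(\vp q)(t)\big)^2=\big(q(x)-q(t)\big)\big((\vp^2q)(x)-(\vp^2q)(t)\big)+q(x)q(t)\big(\vp(x)-\vp(t)\big)^2 .
$$
Divide it by $2\pi((x-t)^2+\ve^2)$, integrate over $\R^2$, and let $\ve\downarrow0$. The two outer terms increase to the double integrals in \eqref{gsr}. By symmetry in $x,t$ and by \eqref{pois}, the middle term equals
$$
\int_\R\vp^2q\;\frac{q(x)-q(x+i\ve)+\ve}{\ve}\,dx
=\int_\R\vp^2q\,\Big(1-\frac1\ve\int_0^\ve p_x(x+iy)dy\Big)dx .
$$
By Lemma \ref{mono} this tends to $\int\vp^2q\,dx-\int\vp^2q\,dp$, which proves \eqref{gsr}.

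Now let $\vp=x^s$. Put $\vp_R=x^s\chi(x/R)$ for $R\ge1$, where $\chi\in C_0^\infty$ equals $1$ near $0$. The left and right sides of \eqref{gsr} are squares of seminorms, say $\|\cdot\|_1$ and $\|\cdot\|_2$. Since $|\vp_R|+|\vp_R'|\le C(1+|x|)^s$, dominated convergence gives $\|\vp-\vp_R\|_2\to0$. By Fatou's lemma and the case already proved,
$$
\|\vp-\vp_R\|_1\le\liminf_{R'\to\infty}\|\vp_{R'}-\vp_R\|_1=\|\vp-\vp_R\|_2\to0 .
$$
So the equality $\|\vp_R\|_1=\|\vp_R\|_2$ passes to the limit.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1} ii)]
\emph{Asymptotics.} At $z=iy$ each $\eta(\Delta_j)$ is $e^y(1+o(1))$. Hence
$$
\det(M+M^{-1})=\prod_j\big(\eta(\Delta_j)+\eta(\Delta_j)^{-1}\big)=e^{-iNk}\big(1+O(e^{-2y})\big).
$$
So \eqref{III} gives \eqref{kas} on the imaginary axis, with $C_s$ in place of $Q_s$. Taking imaginary parts and using \eqref{pois}, we get
$$
\frac1\pi\int_\R\frac{y\,q(t)dt}{t^2+y^2}=\sum_{m=0}^r\frac{(-1)^mC_{2m}}{y^{2m+1}}+\frac{o(1)}{y^{2r+1}}.
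$$
Suppose that $s\le r$ and $Q_{2m}=C_{2m}$ for all $m<s$. Subtracting these terms gives
$$
\frac1\pi\int_\R\frac{y^2}{t^2+y^2}\,t^{2s}q(t)dt\to C_{2s},
$$
so $Q_{2s}=C_{2s}$ by monotone convergence. By induction, $q\in\SK_r^+$. Now \eqref{pois} and Lemma \ref{Lk} give
\begin{equation}\label{cauchy}
k(z)=z+\frac1\pi\int_\R\frac{q(t)dt}{t-z}
=z-\sum_{s=0}^{2r}\frac{Q_s}{z^{s+1}}+\frac1{\pi z^{2r+1}}\int_\R\frac{t}{t-z}\,t^{2r}q(t)dt .
\end{equation}
In the sector $y>r_0|x|$ the factor $t/(t-z)$ is uniformly bounded and tends to $0$. This proves \eqref{kas}, and comparing coefficients gives $C_s=Q_s$ for all $s\le2r$.

\emph{Identities.} The function $v=x^sq$ lies in $L^1\cap L^2$. Douglas's formula states that
$$
I_s^D=\frac1{2\pi^2}\iint_{\R^2}(\delta v)^2dxdt .
$$
Indeed, by Plancherel's theorem both sides equal $\pi^{-2}\int_0^\infty\xi\,|\int_\R v(t)e^{-it\xi}dt|^2d\xi$. For $\vp=x^s$ we have $\delta\vp=\sum_{l<s}x^lt^{s-1-l}$, so \eqref{gsr} becomes
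$$
I_s^D+I_{2s}^S=Q_{2s}+\frac12\sum_{l,m=0}^{s-1}Q_{l+m}Q_{2s-2-l-m}.
$$
Collecting equal terms gives \eqref{dir}.

\emph{Estimate.} Let $x_0\in\R$ and $k(x_0)=a+ib$. This point is not in $\K(h)$, since $k:\C_+\to\K(h)$ is a homeomorphism. Hence $\K(h)$ misses the segment $[a,a+ib]$, and $F=\sqrt{(k-a)^2+b^2}$ maps $\C_+$ into $\C_+$. By \eqref{kas},
$$
\Im F(iy)=y+\frac{Q_0-b^2/2+o(1)}y .
$$
By \eqref{herg}, $\Im F(iy)/y$ is nonincreasing, so it is at least its limit $1$. Hence $b^2\le2Q_0$. Together with Lemma \ref{Lq} this proves \eqref{sup}.
\end{proof}

\section{Proof of Theorem \ref{T2}}

\begin{lemma}\label{ric}
The monodromy matrix of $\cS$ satisfies $\Delta_j(z)=\cos z+O(e^{|y|}/|z|)$. It belongs to $\mM_{2N}^{0,1}$, with $C_0=\frac1{2N}\int_0^1\Tr V\,dt$, $C_1=0$ and $C_2=\frac1{8N}\|V\|^2$.
\end{lemma}

\begin{proof}
Constancy of the Wronskian gives the identity in I) with $J=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$. A multiplier of modulus $1$ forces $z^2\in\sigma(\cS)\subset[0,\infty)$, so I) holds.

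The vector $Y=(f,f'/z)$ solves $Y'=\big(zJ+z^{-1}\left(\begin{smallmatrix}0&0\\V&0\end{smallmatrix}\right)\big)Y$. By Gronwall's inequality, applied forwards and backwards, the monodromy matrix $\Psi$ of this system satisfies $\Psi^{\pm1}=e^{\pm zJ}+O(e^{|y|}/|z|)$. So $L$ is similar to $I\cos z+O(e^{|y|}/|z|)$. This gives the asymptotics of $\Delta_j$, and hence II).

For III), let $z=iy$ with $y$ large. We look for a $1$-periodic Hermitian solution of
\begin{equation}\label{riccati}
U'+2yU+U^2=V .
\end{equation}
Equivalently, $U=R(V-U^2)$, where $Rf(t)=\int_0^\infty e^{-2ys}f(t-s)ds$. We have $\|RV\|_\infty=O(y^{-1/2})$ by the Cauchy--Schwarz inequality, and $\|Rf\|_\infty\le\|f\|_\infty/(2y)$. So $U\mapsto R(V-U^2)$ is a contraction of the unit ball of continuous periodic Hermitian matrix functions. Its fixed point satisfies $\|U\|_\infty\to0$ as $y\to\infty$. Since $2yR$ is an approximate identity, $2yU\to V$ in $L^2(0,1)$. Integrating the trace of \eqref{riccati} gives
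\begin{equation}\label{trU}
2y\int_0^1\Tr U\,dt=\int_0^1\Tr V\,dt-\|U\|^2=\int_0^1\Tr V\,dt-\frac{\|V\|^2+o(1)}{4y^2}.
\end{equation}

Let $F'=(y+U)F$ and $F(0)=I$. By \eqref{riccati}, $F''=(V+y^2)F$. So $M(iy)$ acts as $F(1)$ on the invariant subspace $\{(c,(y+U(0))c):c\in\C^N\}$, and the eigenvalues $\tau_1,\dots,\tau_N$ of $F(1)$ are multipliers. They satisfy $|\tau_j|\ge e^{y-1}$, since $y+U\ge y-1$. By I) and $M(-iy)=M(iy)$, the other $N$ multipliers are $1/\bar\tau_j$. Liouville's formula for $\det F(1)$ now gives
$$
\det(M+M^{-1})(iy)=\prod_{j=1}^N|\tau_j+\tau_j^{-1}|^2=\exp\Big(2Ny+2\int_0^1\Tr U\,dt+O(e^{-2y})\Big).
$$
Inserting \eqref{trU} gives \eqref{III}, with $2N$ in place of $N$ and with the stated constants.
\end{proof}

The next lemma is needed only for \eqref{up}.

\begin{lemma}\label{full}
If $\sigma_{\max}=\sigma$, then the values of $p$ at points of different gaps differ by at least $\pi$.
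\end{lemma}

\begin{proof}
The function $u=\max_jq_j-q\ge0$ is continuous, and it vanishes on $\sigma$ and at infinity. It is subharmonic in $\Omega$ off the branch points, hence in all of $\Omega$. So $u=0$, that is, $q_j=q$ for all $j$.

In a disc in $\C_+$ without branch points we therefore have $k_j=k+c_j$ with real constants $c_j$. By analytic continuation of $\det(L-\nu)$, the eigenvalues of $L$ are $\cos(k+c_j)$ throughout $\C_+$. Letting $z=iy\to i\infty$ and using II), we get $e^{-ic_j}=1$. Thus $\cos k=\frac1{2N}\Tr L$, which is real on $\R$ by I). On a gap $q>0$, so $\sin p=0$ there.

Suppose $p$ had the same value at points of two different gaps. By monotonicity it would be constant on the interval between these points. By Schwarz reflection, $q$ would be harmonic across this interval. But the interval contains a point of $\sigma$, where $q$ attains its minimum $0$. This is impossible.
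\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
By Lemma \ref{ric}, Theorem \ref{T1} applies with $r=1$ and gives \eqref{tr} and $Q_1=0$. Since $M$ is even, so is $q$, and \eqref{cauchy} gives $k(z)=-\overline{k(-\bar z)}$.

\emph{Endpoints.} Let $\lambda_*$ be a boundary point of $\sigma(\cS)$ in $\R$. Suppose that it is not a periodic eigenvalue, an anti-periodic eigenvalue or a resonance. Then some $\Delta_j$ is analytic in a small disc centred at $\lambda_*$, is real at $\lambda_*$, and satisfies $|\Re\Delta_j|<1$ in the disc. As $\sigma(\cS)$ is real, $\Im\Delta_j$ has no zeros in the upper or lower half-disc. By the mean value property it has opposite signs in the two halves. So it vanishes on the real diameter, which therefore lies in $\sigma(\cS)$, a contradiction. The three exceptional sets are discrete, so the gaps form a locally finite family.

\emph{Proof of \eqref{low}.} Let $I=(c-\rho,c+\rho)\subset\R\setminus\sigma$. The function $\Re\sqrt{\rho^2-(z-c)^2}$ is harmonic in $\C_+\cup I\cup\C_-$, vanishes on $\R\setminus I$, and equals $|y|+o(1)$ at infinity. By the maximum principle,
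\begin{equation}\label{semi}
q(x)\ge\sqrt{\rho^2-(x-c)^2},\qquad x\in I .
\end{equation}
Since $q\le H$ on $\R$, all gaps are bounded, which completes the proof of i).

In the $z$-plane the gaps are $g_n=(\sqrt{\lambda_n^-},\sqrt{\lambda_n^+})$ and $g_{-n}=-g_n$ for $n\ge1$. For $I=g_n$ we have $|\gamma_n|=4c\rho$. So \eqref{semi} gives $\frac1\pi\int_{g_n}x^2q\,dx\ge c^2\rho^2/2=|\gamma_n|^2/32$. Summing over all gaps, we get $G^2\le16Q_2$, which is \eqref{low}.

\emph{Proof of \eqref{up}.} Let $\sigma_{\max}=\sigma$, so that $q=0$ on $\R$ outside the gaps. We may assume $V\ne0$, and then $H>0$ by \eqref{tr}. Let $x_n\in g_n$ maximize $|x|q(x)$ on $g_n$, and put $a_n=q(x_n)\in(0,H]$. By Lemma \ref{mono}, $q(x_n+ia_n/2)\ge a_n$. By \eqref{pois} this means that
\begin{equation}\label{key}
a_n^2\le\frac1\pi\int_\R K_n(t)q(t)dt,\qquad K_n(t)=\frac{a_n^2}{(t-x_n)^2+a_n^2/4}.
\end{equation}

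Fix $t$ and put $\phi(x)=H^2/((t-x)^2+H^2)$, so that $K_n(t)\le4\phi(x_n)$. By Lemma \ref{full}, an interval $I$ contains at most $1+\frac1\pi\int_Idp$ of the points $x_n$. Apply this to the intervals $\{\phi>s\}$ and integrate over $0<s<1$. We obtain
$$
\sum_n\phi(x_n)\le1+\frac1\pi\int_\R\phi\,dp\le1+Hq_y(t+iH)\le1+q(t+iH)\le1+2H .
$$
Here the second inequality is \eqref{herg} for $u=q_y$, the third holds because $q/y$ is nonincreasing in $y$, and the last is \eqref{pois}.

Thus $\sum_nK_n\le4(1+2H)$, and \eqref{key} gives $\sum_na_n^2\le4(1+2H)Q_0$. Since $x_n^2K_n(t)\le2t^2K_n(t)+2a_n^2$, it also gives
$$
\sum_nx_n^2a_n^2\le8(1+2H)Q_2+2Q_0\sum_na_n^2\le8(1+2H)(Q_2+Q_0^2).
$$
On the other hand, $\int_{g_n}|x|dx=\frac12|\gamma_{|n|}|$. By the choice of $x_n$ and the Cauchy--Schwarz inequality,
$$
(\pi Q_2)^2\le\Big(\frac12\sum_n|x_n|a_n|\gamma_{|n|}|\Big)^2\le\frac{G^2}2\sum_nx_n^2a_n^2\le4(1+2H)(Q_2+Q_0^2)\,G^2 .
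$$

Put $A=\|V\|/\sqrt N$. By \eqref{tr}, $Q_2=A^2/8$ and $Q_0\le A/2$. By \eqref{sup}, $H\le\sqrt A$. Hence
$$
A^2\le\frac{96}{\pi^2}(1+2\sqrt A)\,G^2\le30\max\{1,\sqrt A\}\,G^2 .
$$
So $A\le\max\{30^{1/2}G,\ 30^{2/3}G^{4/3}\}\le10\,G(1+G^{1/3})$, which is \eqref{up}.
\end{proof}

\end{document}
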